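\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dev}{d_{\mathrm{even}}}

\begin{document}
\title[Depth of Hopf subalgebras by adjunction]{Depth of Hopf subalgebras and powers of the restriction-induction functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16D20, 16T05, 18A40}
\keywords{subalgebra depth, h-depth, Hopf subalgebra, generalized permutation module, adjoint functor}

\begin{abstract}
A theorem of Kadison expresses the even depth and the h-depth of a Hopf subalgebra $R$ of a finite-dimensional Hopf algebra $H$ through the depth of the module $V = H/R^+H$. We give a simpler proof, from two standard adjunctions and the Yoneda lemma. The modules and the bimodules compared in the theorem are the values of the same functors, the powers of restriction followed by induction, at the trivial module and at the regular module. No Galois map is constructed, no coalgebra or coring structure is used, and h-depth one needs no separate argument.
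\end{abstract}
\maketitle

\section{Introduction}

Call two objects of an additive category similar when they generate the same class under finite direct sums and direct summands. This relation makes sense for modules, for bimodules and for functors, and any additive functor preserves it. The depth of a subalgebra $R \subseteq H$ records the point at which the bimodules $H^{\otimes_R n}$ become similar to one another. According to which algebras are allowed to act, one obtains the minimum depth $d(R,H)$ of \cite{BDK}, its even version $\dev(R,H)$, or the minimum h-depth $d_h(R,H)$ of \cite{K12}. A module $W$ over a Hopf algebra $H$ has a depth $d(W,\M_H)$ as well, defined from its tensor powers under the diagonal action. The definitions are recalled in Section~2.

Boltje, Danz and K\"ulshammer \cite[p.\ 259]{BDK} asked whether a Hopf subalgebra $R$ of a finite-dimensional Hopf algebra $H$ must have finite depth. Kadison turned this into a question about the generalized permutation module $V = H/R^+H$: his main theorem \cite[Theorem 5.1]{K14} states that $\dev(R,H) = 2d(V,\M_R)+2$ and $d_h(R,H) = 2d(V,\M_H)+1$. In this paper we prove both equalities, over any field, by a formal argument. Let $U$ be restriction to $R$ followed by induction to $H$. A comparison of adjoints in Section~3 shows that $U \cong -\otimes V$. Each of $V^{\otimes n}$ and $H^{\otimes_R (n+1)}$ is then a value of the functor $U^n$, and each gives back that functor by tensoring. The three sequences therefore stabilize at the same $n$, which is the theorem (Section~4). In Section~5 the finiteness criteria of \cite{K14} are deduced from one counting argument.

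\subsection{Earlier proofs}
The proof in \cite{K14} has three ingredients. The first is an explicit Galois map $M \otimes_R H \to M \otimes V$ with an explicit inverse, each of which has to be checked on a quotient space (Lemma~3.1 and Proposition~3.6 there). The second is the module coalgebra structure of $V$ (Proposition~3.8). The third is a separate treatment of h-depth one by means of integrals, the modular function and the Nichols-Zoeller theorem (Corollary~3.3). The only other proof known to us is that of Hernandez, Kadison and Szamotulski \cite[Section 3]{HKS}, taken up again in \cite[Section 3]{K16}, which gives the h-depth equality for left coideal subalgebras. It avoids the third ingredient but keeps the first two, and adds an entwined coring $H \otimes V$ with a formula for its tensor powers.

The proof below needs none of these verifications or structures. Its only calculation with a coproduct is the textbook check that $\Hom_k(M,N)$ is an internal Hom, which involves neither the subalgebra nor $V$. The only quoted result about finite-dimensional Hopf algebras is that the antipode is bijective; this serves to identify left with right depth, a point left implicit in \cite{K14}.

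The tools are not new. The isomorphism $U \cong - \otimes V$ is the classical tensor identity, and its iterates appear in \cite[Section 3]{K14}. Proving such a projection formula by comparing adjoints is a standard method; see Fausk, Hu and May \cite[Sections 1 and 2]{FHM}. Recovering a bimodule from a functor is the easy half of the Eilenberg-Watts theorem \cite{E,W}. Depth is described by iterated induction and restriction in the semisimple case in \cite{BKK}, and by the modules $U^n(k)$ in \cite[Proposition 3.5]{K16}. Our contribution is to show that these formal devices suffice for the whole theorem.

\section{Preliminaries on depth of subalgebras and modules}

Algebras and modules are finite-dimensional over an arbitrary field $k$, and $\otimes = \otimes_k$. Fix a Hopf algebra $H$, with counit $\eps$, antipode $S$ and coproduct $h \mapsto h_{(1)} \otimes h_{(2)}$, and a Hopf subalgebra $R$. \emph{The letter $K$ stands for either $R$ or $H$.} The category $\M_K$ of right $K$-modules has the tensor product given by the diagonal action, with unit the trivial module $k$. The category of $H$-$K$-bimodules is ${}_H\M_K$.

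In any additive category write $X \mid Y$ if the identity of $X$ factors through $Y$, and write $qY$ for a direct sum of $q$ copies of $Y$. Then $X$ and $Y$ are \emph{similar}, $X \sim Y$, if $X \mid qY$ and $Y \mid qX$ for some $q$. Both relations are transitive and are preserved by additive functors.

\begin{definition}
Put $H^{\otimes_R 0} = R$, and consider the condition $H^{\otimes_R m} \sim H^{\otimes_R (m+1)}$. For $R$-$R$-bimodules and $m \geq 0$ it is called \emph{depth} $2m+1$. For $m \geq 1$ it is called \emph{right depth} $2m$, \emph{left depth} $2m$ or \emph{h-depth} $2m-1$ when imposed on $H$-$R$-, $R$-$H$- or $H$-$H$-bimodules, respectively. The least depth, odd or even, is $d(R,H)$, the least h-depth is $d_h(R,H)$, and $\dev(R,H) = 2\lceil d(R,H)/2 \rceil$. The minimum of an empty set is $\infty$.
\end{definition}

The next lemma is well known, and only reconciles conventions.

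\begin{lemma}
\label{lem-even}
Left depth $2m$ is equivalent to right depth $2m$, and $\dev(R,H)$ is the least right depth.
\end{lemma}
\begin{proof}
The antipode is an algebra anti-automorphism of $H$ \cite[2.1.3]{M} with $S(R) = R$. So the rule $r \cdot x \cdot h = S(h)xS(r)$ identifies the category of $H$-$R$-bimodules with that of $R$-$H$-bimodules. It sends $H^{\otimes_R m}$ to a copy of $H^{\otimes_R m}$, by way of $x_1 \otimes \cdots \otimes x_m \mapsto S(x_m) \otimes \cdots \otimes S(x_1)$. This gives the first claim. The second follows because $H \otimes_R -$ turns depth $2m+1$ into right depth $2m+2$.
\end{proof}

\begin{definition}[{\cite[Definition 4.1]{K14}}]
For a nonzero $W \in \M_K$ put $T_0(W) = W^{\otimes 0} = k$, and $T_n(W) = W \oplus \cdots \oplus W^{\otimes n}$ for $n \geq 1$. Then $d(W,\M_K)$ is the least $n \geq 0$ with $T_n(W) \sim T_{n+1}(W)$.
\end{definition}

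It is equivalent to ask only that $T_{n+1}(W) \mid qT_n(W)$ for some $q$: the opposite relation is evident for $n \geq 1$, and a nonzero summand of $qk$ is a multiple of $k$.

\section{Restriction followed by induction is a tensor product}

We use two adjunctions. The first is Frobenius reciprocity, valid for any subalgebra:
\begin{equation}
\label{eq-frob}
\Hom_H(X \otimes_R H, N) \cong \Hom_R(X,N) \qquad (X \in \M_R,\ N \in \M_H).
\end{equation}
The second is the internal Hom of the tensor category $\M_K$. Let $[M,N]$ denote $\Hom_k(M,N)$ with the action $(fa)(m) = f(mS(a_{(1)}))a_{(2)}$. Then, naturally in $M,N,W \in \M_K$,
\begin{equation}
\label{eq-hom}
\Hom_K(M \otimes W, N) \cong \Hom_K(W,[M,N]).
\end{equation}
For completeness we recall why. A linear map $\beta : M \otimes W \to N$ corresponds to a $K$-linear map $W \to [M,N]$ exactly when
\[ \beta(m \otimes wa) = \beta(mS(a_{(1)}) \otimes w)a_{(2)} \]
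for all $m,w$ and $a \in K$. If $\beta$ is $K$-linear, the right side equals $\beta(mS(a_{(1)})a_{(2)} \otimes wa_{(3)})$, which is the left side. Conversely, the displayed identity gives
\[ \beta(ma_{(1)} \otimes wa_{(2)}) = \beta(ma_{(1)}S(a_{(2)}) \otimes w)a_{(3)} = \beta(m \otimes w)a . \]
Note that $\otimes$ and $[-,-]$ commute with restriction from $H$ to $R$.

Let $R^+ = R \cap \ker \eps$ and $V = H/R^+H \cong k \otimes_R H$. Define $U : \M_H \to \M_H$ by $U(M) = M \otimes_R H$.

\begin{prop}
\label{prop-U}
There is an isomorphism of functors $U \cong - \otimes V$.
\end{prop}
\begin{proof}
Apply \eqref{eq-hom} over $H$, then \eqref{eq-frob}, then \eqref{eq-hom} over $R$, then \eqref{eq-frob}:
\begin{align*}
\Hom_H(M \otimes V, N) &\cong \Hom_H(V,[M,N]) \cong \Hom_R(k,[M,N]) \\
&\cong \Hom_R(M,N) \cong \Hom_H(U(M),N).
\end{align*}
Each step is natural in $M,N \in \M_H$, so the Yoneda lemma gives $U(M) \cong M \otimes V$ naturally in $M$.
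\end{proof}

\begin{cor}
\label{cor-T}
In $\M_K$ one has $V^{\otimes n} \mid V^{\otimes (n+1)}$ for $n \geq 1$. Hence $T_n(V) \sim V^{\otimes n}$ for all $n \geq 0$.
\end{cor}
\begin{proof}
The maps $1 \mapsto 1 + R^+H$ and $h + R^+H \mapsto \eps(h)$ show that $k \mid V$ in $\M_R$. Inducing to $H$, we find that $V$ divides $U(V) \cong V \otimes V$. Now tensor with $V^{\otimes (n-1)}$ and restrict to $K$. It follows that $V^{\otimes n} \mid T_n(V) \mid nV^{\otimes n}$ for $n \geq 1$, while $T_0(V) = V^{\otimes 0}$ by definition.
\end{proof}

\section{Two evaluations give the depth equalities}

\begin{theorem}[Kadison]
\label{theorem-main}
For every Hopf subalgebra $R$ of a finite-dimensional Hopf algebra $H$,
\[ \dev(R,H) = 2d(V,\M_R) + 2, \qquad d_h(R,H) = 2d(V,\M_H) + 1, \]
where infinite values are allowed.
\end{theorem}
\begin{proof}
Let $\F$ be the additive category of $k$-linear functors $\M_H \to \M_K$ and natural transformations. For $n \geq 0$ let $F_n \in \F$ be $U^n$ followed by restriction to $K$. Proposition~\ref{prop-U} and the definition of $U$ describe it in two ways:
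\begin{equation}
\label{eq-two}
- \otimes V^{\otimes n} \ \cong\ F_n \ \cong\ - \otimes_H H^{\otimes_R (n+1)} .
\end{equation}
There are additive functors in both directions between $\M_K$ and $\F$, and between ${}_H\M_K$ and $\F$:
\[
\begin{array}{lcl}
W \longmapsto - \otimes W, & \qquad & F \longmapsto F(k), \\[3pt]
X \longmapsto - \otimes_H X, & & F \longmapsto F(H).
\end{array}
\]
Here $h \in H$ acts on the left of $F(H)$ by $F$ applied to left multiplication by $h$, and natural transformations respect this action. By \eqref{eq-two}, the first pair exchanges $V^{\otimes n}$ with $F_n$, and the second exchanges $H^{\otimes_R (n+1)}$ with $F_n$, up to isomorphism. Since additive functors preserve similarity, for each $n \geq 0$
\begin{align*}
V^{\otimes n} \sim V^{\otimes (n+1)} \text{ in } \M_K
&\iff F_n \sim F_{n+1} \text{ in } \F \\
&\iff H^{\otimes_R (n+1)} \sim H^{\otimes_R (n+2)} \text{ in } {}_H\M_K .
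\end{align*}
By Corollary~\ref{cor-T}, the least $n$ satisfying the first condition is $d(V,\M_K)$. The last condition is h-depth $2n+1$ when $K = H$, and right depth $2n+2$ when $K = R$. With Lemma~\ref{lem-even}, this proves both equalities.
\end{proof}

\begin{remark}
Following the identity of $M \otimes V$ through the proof of Proposition~\ref{prop-U} yields $m \otimes_R h \mapsto mh_{(1)} \otimes (h_{(2)} + R^+H)$, the map of \cite[Lemma 3.1]{K14}. That it is well defined, $H$-linear, natural and invertible is thus a consequence of the argument rather than an input to it.
\end{remark}

\begin{remark}
Since this formula is never used, the proof applies as it stands when $H$ is a quasi-Hopf algebra in the sense of \cite{D}, and $R$ is a quasi-Hopf subalgebra with the same associator and antipode data. Restriction is then a monoidal functor between rigid categories, so it preserves duals, and \eqref{eq-hom} holds with $[M,N]$ the tensor product of a dual of $M$ with $N$ \cite[Section 2.10]{EGNO}.
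\end{remark}

\section{Finitely many summands give finite depth}

The sufficient conditions for finite depth in \cite[Corollary 5.8 and Theorem 6.1]{K14} are instances of the following statement, whose proof is the ascending chain argument used there.

\begin{cor}
Suppose that in $\M_K$ every $V^{\otimes n}$ with $n \geq 1$ is a direct sum of copies of fixed modules $P_1,\ldots,P_s$. Then $d(R,H) \leq 2s+2$. In particular $d(R,H)$ is finite in each of these cases:
\begin{enumerate}
\item $R$ or $H$ has finite representation type;
\item $V$ is projective over $R$ or over $H$;
\item $V$ is semisimple over $R$, and tensor products of simple $R$-modules are semisimple, as happens when $R^*$ is pointed;
\item there are Hopf subalgebras $R = R_1, \ldots, R_s$ of $H$ such that, with $V_i = H/R_i^+H$, each $V_i \otimes V_j$ is a direct sum of copies of $V_1,\ldots,V_s$.
\end{enumerate}
\end{cor}
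\begin{proof}
The sets $I_n = \{ j : P_j \mid V^{\otimes n} \}$, $n \geq 1$, are nonempty, and they increase with $n$ by Corollary~\ref{cor-T}. Hence $I_n = I_{n+1}$ for some $n \leq s$. For this $n$ we have $V^{\otimes n} \sim V^{\otimes (n+1)}$ over $K$, and therefore over $R$. Theorem~\ref{theorem-main} gives the bound.

In the four cases take for the $P_j$ the indecomposable modules, the indecomposable projective modules, the simple modules, and the $V_j$, respectively. In (2), each $M \otimes V$ is projective because $\Hom_K(M \otimes V,-) \cong \Hom_K(V,[M,-])$ is exact. In (3), if $R^*$ is pointed then the simple $R$-modules are one-dimensional, and so are their tensor products.
\end{proof}

\end{document}
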